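\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fT}{\mathfrak T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Counting critical points for Markov functions]{On the number of critical points in \(L^2_\R\) rational approximation of Markov functions on several intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{41A20, 41A52, 42C05}
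\keywords{\(L^2\) rational approximation, asymptotic uniqueness, Morse index, Jacobi inversion}

\begin{abstract}
We count the critical points of order \(n\) in rational \(L^2\) approximation on the unit circle to the Cauchy transform of a Szeg\H{o} measure carried by \(g+1\) subintervals of \((-1,1)\). For all large \(n\) they correspond bijectively to the solutions of a small perturbation of an explicit inversion problem on a \(g\)-dimensional torus, and a \(g\times g\) matrix gives their Morse indices. This yields a geometric criterion for asymptotic uniqueness. Already on two intervals the number of local minima can be arbitrarily large, and a constant density can have several best approximants in every large odd degree.
\end{abstract}

\maketitle

\section{Critical Points in Rational \(L^2_\R\)-approximation}

\subsection{Approximation Problem}
We write \(\D\) for the open unit disk and \(\T\) for its boundary, equipped with normalized arclength. The square integrable functions on \(\T\) with real Fourier coefficients form a real Hilbert space \(L^2_\R=H^2_\R\oplus\bar H^2_\R\), the summands being spanned by the non-negative and the negative powers of \(z\). The unitary involution \(\check F(z):=z^{-1}F(1/z)\) interchanges them, and \(\langle F,G\rangle=\frac1{2\pi\ic}\oint_\T F\check G\,\dd z\).

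Given \(f\in\bar H^2_\R\), consider \(\|f-p/q\|^2\) as a function of the \(2n\) coefficients of real polynomials \(p,q\), where \(\deg p<n\) and \(q\) is monic of degree \(n\) with all its zeroes in \(\D\). If the gradient vanishes, \(r=p/q\) is a \emph{critical point of order \(n\)}. It is \emph{non-degenerate} if the Hessian is invertible, and its \emph{index} is the number of negative eigenvalues of the Hessian. Best approximants exist and are critical points. We ask how many critical points there are and which of them are local minima.

\subsection{Markov Functions}
Throughout,
\[
f(z)=\int\frac{\dd\mu(x)}{z-x},
\]
where \(\mu\) is a finite positive measure with infinite support, whose convex hull \(I\) lies in \((-1,1)\). For a monic polynomial \(q\) put \(\tilde q(z):=z^{\deg q}q(1/z)\). The following description is well known, see \cite{BW93,BSW01}.

\begin{proposition}
\label{prop:crit}
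Every critical point \(r=p/q\) of order \(n\) is in lowest terms. The denominators that occur are exactly the solutions of
\begin{equation}
\label{ortho}
\int x^kq(x)\frac{\dd\mu(x)}{\tilde q^2(x)}=0,\quad 0\le k<n.
\end{equation}
If \(\xi_j\) and \(\alpha_j\) are the nodes and weights of the \(n\)-point Gauss rule for \(\mu/\tilde q^2\), and \(B:=q/\tilde q\), then
\begin{equation}
\label{error}
r(z)=\sum_{j=1}^n\frac{\alpha_j\tilde q^2(\xi_j)}{z-\xi_j},\qquad (\check f-\check r)(z)=B^2(z)\int\frac{B^2(x)\dd\mu(x)}{1-xz}.
\end{equation}
\end{proposition}
\begin{proof}
Let \(p/q=p_0/q_0\) in lowest terms, with \(q_0\) monic of degree \(n_0\). Variations of \(p,q\) produce exactly the tangent vectors \(t/(q_0q)\), \(\deg t<n+n_0\). Hence \(r\) is critical if and only if \(\oint_\T(f-r)t/(\tilde q_0\tilde q)\,\dd z=0\) whenever \(\deg t<n+n_0\). When \(q_0\) divides \(t\), this reads \(\int t\,\dd\mu/(\tilde q_0\tilde q)=0\). The choice \(t=q_0^2\) excludes \(n_0<n\), and \(t=x^kq\) gives \eqref{ortho}. The full set of conditions is then the exactness of the Gauss rule. For the last formula, apply this rule to \((\tilde q^2(x)-B^2(z)q^2(x))/(1-xz)\), a polynomial in \(x\) of degree less than \(2n\).
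\end{proof}

Let \(\Xi\) send an ordered \(n\)-tuple \((\xi_j)\) of points of \(I\) to the ordered zeroes of the \(n\)-th orthogonal polynomial for \(\dd\mu/\prod_j(1-\xi_jx)^2\). It maps a closed simplex smoothly into its interior, and its fixed points are the pole sets of the critical points.

\subsection{Second Variation}
For a real measure \(\beta\) on \(I\), let
\[
(\Gamma_\beta h)(z):=\int\frac{h(x)\dd\beta(x)}{1-xz},\qquad\text{so that}\quad\langle\Gamma_\beta h,h\rangle=\int h^2\dd\beta .
\]
This Hankel operator on \(H^2_\R\) is compact and self-adjoint. Weak\(^*\) convergence of the measures implies norm convergence of the operators.

Given a critical point \(r\), let \(Q_k=\gamma_kz^k+\cdots\) be the orthonormal polynomials for \(\mu/\tilde q^2\). Define \(G_r\), a positive measure \(\nu_r^-\), and \(\beta_r\) by
\begin{equation}
\label{betar}
G_r(z):=\int\frac{Q_n^2(x)}{z-x}\frac{\dd\mu(x)}{\tilde q^2(x)},\qquad\int\frac{\dd\nu_r^-(x)}{z-x}:=\frac{\gamma_{n-1}}{\gamma_n}\frac{Q_{n-1}(z)}{Q_n(z)},\qquad\beta_r:=2\check G_r\,\nu_r^-.
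\end{equation}
The Christoffel--Darboux formula gives \(\nu^-_r\{\xi_j\}=1/(\alpha_jQ_n'(\xi_j)^2)\). Related computations of the Hessian appear in \cite{BW93,BSW01}. The link with \(\Xi\), which is the iterative rational Krylov algorithm, appears in \cite{FBG12}.

\begin{proposition}
\label{prop:hess}
The index of \(r\)  is the number of eigenvalues of \(\Gamma_{\beta_r}\) exceeding \(1\), and \(r\) is degenerate exactly when \(1\) is an eigenvalue. The eigenvalues of the Jacobian matrix of \(\Xi\) at \((\xi_j)\) are the non-zero eigenvalues of \(\Gamma_{\beta_r}\).
\end{proposition}
\begin{proof}
Write \(\check r=\sum c_jk_{\xi_j}\), where \(k_\xi(z)=1/(1-\xi z)\) is the reproducing kernel, and use \((c_j,\xi_j)\) as coordinates. By \eqref{error}, \(\check f-\check r=\gamma_n^{-2}B^2\check G_r\). So half of the Hessian in the direction \((\dot c_j,\dot\xi_j)\) equals
\[
\Big\|\sum_j\big(\dot c_jk_{\xi_j}+c_j\dot\xi_j\partial_\xi k_{\xi_j}\big)\Big\|^2-2\gamma_n^{-2}\sum_jc_jB'(\xi_j)^2\check G_r(\xi_j)\dot\xi_j^2 .
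\]
Let \(K\) be the span of the \(k_{\xi_j}\). The vector under the norm is an orthogonal sum \(h_0+Bh_1\), where \(h_0\in K\) and \(h_1=\sum c_jB'(\xi_j)\dot\xi_jk_{\xi_j}\). The function \(h:=B\check h_1\) lies in \(K\), has the norm of \(h_1\), and satisfies \(h(\xi_j)=c_jB'(\xi_j)^2\dot\xi_j\). Since \(\gamma_n^2c_jB'(\xi_j)^2=\alpha_jQ_n'(\xi_j)^2\), the form becomes
\[
\|h_0\|^2+\|h\|^2-\int h^2\dd\beta_r,\qquad(h_0,h)\in K\times K.
\]
As \(\Gamma_{\beta_r}\) has range \(K\), the first claim follows. Next, differentiate the orthogonality relation against \(q(x)/(x-\xi_i)\) with respect to the parameter \(\xi_j\) in the weight. This shows that the \((i,j)\) entry of the Jacobian is \(2\nu_r^-\{\xi_i\}\check G_r(\xi_j)/(1-\xi_i\xi_j)\), which gives the second claim.
\end{proof}

We need one more general fact. If \(G\) is the Cauchy transform of a probability measure \(\sigma\) on \(I\), then
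\begin{equation}
\label{nu}
\frac1{G(z)}=z-c-\int\frac{\dd\nu(x)}{z-x}
\end{equation}
for a real \(c\) and a positive measure \(\nu\) on \(I\). Moreover, \(\check G\) has positive real part on \(\overline\D\), and \(|\check G|=|G|\) on \(\T\). The quadratic forms of \(\Gamma_{\check G\nu}\) and \(\Gamma_{\sigma/\check G}\) are \(-\frac1{2\pi\ic}\oint_\T h^2(\check G/G)\dd z\) and \(\frac1{2\pi\ic}\oint_\T h^2(G/\check G)\dd z\). Therefore
\begin{equation}
\label{leq1}
0\le\Gamma_{\check G\nu}\le1,\qquad0\le\Gamma_{\sigma/\check G}\le1.
\end{equation}
Also, for \(h\in H^2_\R\), \eqref{nu} shows that
\begin{equation}
\label{holo}
\int\frac{(h\check G)(x)\dd\nu(x)}{z-x}+\frac{(h\check G)(z)}{G(z)}\quad\text{extends holomorphically to }\D.
\end{equation}

\section{Markov Functions on One Interval}

\subsection{Earlier Results}
Baratchart and Wielonsky \cite{BW93} proved that the critical point is unique in every degree when the support of \(\mu\) stays within certain absolute bounds. For supports of any size the principal result is due to Baratchart, Stahl, and Wielonsky \cite{BSW01}.

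\begin{theorem}
\label{thm:BSW}
If \(\mu\) satisfies the Szeg\H{o} condition on \(I\), then \(f\) has exactly one critical point of order \(n\) for every large \(n\).
\end{theorem}

An extension to complex measures on an interval is given in \cite{BY10}. In the opposite direction, \cite{BSW99} constructs irregular measures for which best approximants fail to be unique in infinitely many degrees. It also constructs smooth ones for which they fail to be unique in finitely many prescribed degrees. To our knowledge, no counterpart of Theorem~\ref{thm:BSW} has been available for a disconnected support. We supply one in Theorem~\ref{thm:main} and make it explicit for two intervals in Section~\ref{sec:two}.

The main idea is taken from Yattselev \cite{Y22}. A critical point is a Pad\'e approximant whose interpolation points are the reflections of its own poles. Its behavior near the support is governed by a divisor with one point in each gap, and a flux computation in the condenser formed by the support and \(\T\) matches this behavior with the reflection. In \cite{Y22} this gives the error of a \emph{given} sequence of critical points, in terms of divisors that depend on the unknown poles. The number of critical points is not considered there. We apply the idea to the self-consistency map itself, away from its fixed points as well as at them, which lets us construct critical points from divisors and count them.

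\subsection{Short Intervals}
Proposition~\ref{prop:hess} already gives the optimal bound in the setting of \cite{BW93}.

\begin{theorem}
\label{thm:short}
Suppose that \(|x-c|/|1-cx|\le1/\sqrt2\) on \(I\) for some \(c\in(-1,1)\). Then \(f\) has exactly one critical point of each order.
\end{theorem}

Theorem~\ref{thm:sym} shows that \(1/\sqrt2\) cannot be increased, even if only large orders are considered. The proof rests on the standard pairing between the Hankel operators with a unimodular symbol and with its conjugate, see \cite{Peller}.

\begin{proof}
Let \(r\) be a critical point, and let \(\sigma,\nu\) correspond to \(G=G_r\) as in \eqref{nu}. The function \(G\) is the \(n\)-th diagonal resolvent entry of the Jacobi matrix of \(\mu/\tilde q^2\). By the Schur complement formula, \(\nu\) is the sum of \(\nu_r^-\) and a positive measure. Thus \(\Gamma_{\beta_r}\le2\Gamma_{\check G\nu}\).

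Let \(\Gamma_{\check G\nu}h=sh\) with \(s\in(0,1]\) and \(h\ne0\). By \eqref{holo}, \(k:=s\check h+h\check G/G\) is holomorphic on \(\overline\D\). Near \(\T\) we have
\begin{equation}
\label{pair}
Gk=sG\check h+\check Gh,\qquad\check G\check k=s\check Gh+G\check h,
\end{equation}
the second identity being the reflection of the first. Hence \(s\check k=kG/\check G+(s^2-1)h\). Projecting onto \(\bar H^2_\R\) gives \(\Gamma_{\sigma/\check G}k=sk\). Clearly also \(\Gamma_{\sigma/\check G}\check G=\check G\).

The functions \(k\) and \(\check G\) are linearly independent. Indeed, if \(k=a\check G\), integrating the first identity in \eqref{pair} over \(\T\) gives \(a\|G\|^2=0\). Then \(\check Gh=-sG\check h\) lies in both \(H^2_\R\) and \(\bar H^2_\R\), and so \(h=0\). Their span therefore contains a non-zero function \(h_1(z)(z-c)/(1-cz)\). Since \(\sigma\) has infinite support, \eqref{leq1} yields
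\[
s\|h_1\|^2\le\int\Big(\frac{x-c}{1-cx}\Big)^2\frac{h_1^2\,\dd\sigma}{\check G}<\frac12\|h_1\|^2 .
\]
So \(\|\Gamma_{\beta_r}\|<1\). By Proposition~\ref{prop:hess}, every fixed point of \(\Xi\) is isolated and has Brouwer index \(1\). These indices sum to \(1\).
\end{proof}

\section{Orthogonal Polynomials on Several Intervals}

This section is auxiliary. Its result is a version, for the Szeg\H{o} class, of \cite[Theorem~3.1]{Y22}. The case of one interval is in \cite{St00}. We follow the method of Widom \cite{W69}, with trial polynomials of Bernstein--Szeg\H{o} type.

\subsection{Szeg\H{o} Measures}
Let \(\Delta=\bigcup_{i=1}^{g+1}[a_i,b_i]\subset(-1,1)\), where \(b_i<a_{i+1}\). Let \(\Delta_k\) be the union of the first \(k\) intervals, and let \(I=[a_1,b_{g+1}]\). Take the branch of \(w(z)=\prod_i\sqrt{(z-a_i)(z-b_i)}\) that is holomorphic off \(\Delta\) and behaves like \(z^{g+1}\) at infinity. Subscripts \(\pm\) denote boundary values from above and below. From now on \(\dd\mu=\mu'\dd x+\dd\mu_s\) is a \emph{Szeg\H{o} measure}: it is carried by \(\Delta\), and \(\log\mu'\in L^1(\dd x/|w|)\).

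Let \(\cG(z,y)\) be the Green function of \(\overline\C\setminus\Delta\), extended by zero to \(\Delta\). For \(\phi\in L^1(\dd x/|w|)\), let \(\cP\phi(z)\) be the integral of \(\phi\) against harmonic measure at \(z\). Then
\begin{equation}
\label{Plog}
\cP\big(\log|\cdot-y|\big)(z)=\log|z-y|+\cG(z,y)-\cG(z,\infty),\quad y\in\C.
\end{equation}
For \(1\le k\le g\) let \(u_k:=\cP1_{\Delta_k}\). It is classical that
\[
u_k(z)=u_k(\infty)-\int\log|z-x|\dd\lambda_k(x),\qquad\int\frac{\dd\lambda_k(x)}{z-x}=\frac{l_k(z)}{w(z)},
\]
where the \(l_k\) form a basis of the real polynomials of degree less than \(g\). In particular, each \(\lambda_k\) has total mass zero. By Green's identity, the flux (divided by \(2\pi\)) through small contours around the components of \(\Delta_k\) equals \(-\int\phi\,\dd\lambda_k\) for \(\cP\phi\), and \(u_k(y)\) for \(\cG(\cdot,y)\), \(y\notin\Delta\).

\subsection{Jacobi Inversion Problem}
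A \emph{divisor} \(\cD=\{(x_j,\epsilon_j)\}_{j=1}^g\) consists of points \(x_j\in[b_j,a_{j+1}]\) and signs \(\epsilon_j=\pm1\), the two signs being identified at the endpoints. Divisors form a torus \(\fT\) with angular coordinates \(t_j\):
\[
x_j=\tfrac12(a_{j+1}+b_j)+\tfrac12(a_{j+1}-b_j)\cos t_j,\qquad\epsilon_j=\operatorname{sgn}\sin t_j .
\]
Note that \(\epsilon_jw(x_j)^{-1}\dd x_j/\dd t_j\) is smooth and non-vanishing. By odd reflection, \(\epsilon_j\cG(z,x_j)\) is a smooth function of \(t_j\) for \(z\notin I\). Define the Abel map \(\cA:\fT\to\R^g/\Z^g\) by
\[
\cA_k(\cD):=\frac12\sum_j\epsilon_ju_k(x_j).
\]
Its Jacobian is a non-vanishing multiple of \(\det[l_k(x_j)]\ne0\), and a full turn of \(t_j\) increases \(\cA_k\) by \(\delta_{jk}\). Hence \(\cA\) is a diffeomorphism, as is well known \cite{SY97}.

Set \(m(z):=\prod_j(z-x_j)\) and \(G_\cD:=m/w\). The latter is the Cauchy transform of the probability measure \(|m|\dd x/(\pi|w|)\) on \(\Delta\). The measure \(\nu_\cD\) associated with it by \eqref{nu} has mass \(-w(x_j)/m'(x_j)\) at \(x_j\). For real \(t\), put
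\begin{equation}
\label{nut}
\nu^t_\cD:=\nu_\cD+t\sum_j\epsilon_j\nu_\cD\{x_j\}\delta_{x_j}.
\end{equation}
This measure depends weak\(^*\) continuously on \(\cD\).

\subsection{Widom Functions}
Let \(\rho\,\dd x\) be a Szeg\H{o} measure. Define the divisor \(\cD=\cD(\rho,n)\) by
\begin{equation}
\label{jip}
\cA(\cD)=\Big(n-\frac g2\Big)\vec u(\infty)+\frac12\int\log(\rho|w|)\dd\vec\lambda\pmod{\Z^g}.
\end{equation}
We define \(\Psi\) through its modulus:
\begin{align}
\log|\Psi(z)|&=\frac12\cP\Big(\log\frac{|m|}{2\pi\rho|w|}\Big)(z)+n\cG(z,\infty)-\sum_{\epsilon_j=1}\cG(z,x_j)\notag\\
\label{Psi}
&=-\frac12\cP\big(\log(2\pi\rho|w|)\big)(z)+\Big(n-\frac g2\Big)\cG(z,\infty)+\frac12\sum_j\big(\log|z-x_j|-\epsilon_j\cG(z,x_j)\big).
\end{align}
Condition \eqref{jip} says exactly that the fluxes of this function are integers. Thus \(\Psi\) is holomorphic and single-valued in \(\C\setminus\Delta\). We normalize it by \(\Psi(z)\sim\kappa z^n\) at infinity with \(\kappa>0\); then \(\Psi_-=\overline{\Psi_+}\). The function \(\Psi^*:=m/\Psi\) is holomorphic in \(\C\setminus\Delta\) too, since
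\begin{equation}
\label{Psistar}
\log|\Psi^*|=\frac12\cP\log(2\pi\rho|mw|)+(g-n)\cG(\cdot,\infty)-\sum_{\epsilon_j=-1}\cG(\cdot,x_j).
\end{equation}
Put \(\Upsilon:=\Psi_++\Psi_-\) on \(\Delta\). Call a real polynomial \(v\) \emph{admissible for \(n\)} if \(\deg v\le2n+2\), \(v(0)>0\), and \(v\) has no zeroes in \(\D\).

\begin{proposition}
\label{prop:Psi}
For every polynomial \(Q\) of degree at most \(n\),
\begin{equation}
\label{cauchy}
\frac{(Q\Psi^*)(z)}{w(z)}=\int\frac{(Q\Upsilon\rho)(x)}{z-x}\dd x .
\end{equation}
If \(\rho=\mu'/v\) with \(\mu\) fixed and \(v\) admissible for \(n\), then \(mv/\Psi^2\to0\) locally uniformly in \(\C\setminus I\) as \(n\to\infty\). Moreover, for each bounded measurable \(\phi\),
\begin{equation}
\label{osc}
\int\phi\Upsilon^2\rho\,\dd x=\int\phi\frac{|m|\dd x}{\pi|w|}+o(1).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{Psistar} and Jensen's inequality, \(|\Psi^*|\) is majorized near \(\Delta\) by a multiple of the harmonic function \(\cP\sqrt{\rho|mw|}\), which is finite by the Cauchy--Schwarz inequality. In the Joukowski variable of each interval, \(\Psi^*\) therefore belongs to the Hardy class \(H^1\) of an annulus. So the contour in Cauchy's formula for \(Q\Psi^*/w=O(1/z)\) can be shrunk onto \(\Delta\). There \(m/w_\pm=\mp\ic|m/w|\) and \(|\Psi_\pm|^2=|m|/(2\pi\rho|w|)\), whence \((\Psi^*/w)_\pm=\mp2\pi\ic\rho\Psi_\mp\). This proves \eqref{cauchy}.

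Next, \eqref{Plog} and \eqref{Psi} give
\[
\log\Big|\frac{mv}{\Psi^2}\Big|=\cP\log(2\pi\mu'|w|)+(g+2)\cG(\cdot,\infty)+\sum_j\epsilon_j\cG(\cdot,x_j)-\sum_y\cG(\cdot,y).
\]
Here \(y\) runs over the zeroes of \(v\), supplemented by copies of \(\infty\) to make \(2n+2\) points. These points lie outside \(\D\), so the last sum tends to \(+\infty\) locally uniformly. This proves the second claim.

Let \(S\) be holomorphic in the upper half-plane with \(\log|S|=\cP\log(2\pi\mu'|w|)\). By the last display and \eqref{Plog}, the functions \(m^2v/(S\Psi^2(z+\ic)^{2g+2})\) are uniformly bounded there and tend to zero pointwise. Hence their traces tend to zero weak\(^*\) in \(L^\infty\). On \(\Delta\) these traces equal \(|m|\Psi_-/\Psi_+\) times a fixed function whose modulus is bounded above and below. Now \eqref{osc} follows from
\begin{equation}
\label{Ups}
\Upsilon^2\rho=\frac{|m|}{\pi|w|}\Big(1+\operatorname{Re}\frac{\Psi_-}{\Psi_+}\Big).\qedhere
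\end{equation}
\end{proof}

\subsection{Strong Asymptotics}

\begin{theorem}
\label{thm:W}
Let \(\mu\) be a Szeg\H{o} measure and let \(v\) be admissible for \(n\). Let \(Q_k=\gamma_kz^k+\cdots\) be orthonormal for \(\mu/v\), and let \(\cD,\Psi\) correspond to \(\rho=\mu'/v\) and \(n\). Then
\begin{equation}
\label{W1}
Q_n=(1+o(1))\Psi,\qquad\int\frac{Q_n^2(x)}{z-x}\frac{\dd\mu(x)}{v(x)}=G_\cD(z)+o(1)
\end{equation}
as \(n\to\infty\), locally uniformly in \(\overline\C\setminus I\) and uniformly in \(v\). If \(\deg v\le2n\), then also
\begin{equation}
\label{W2}
2\frac{\gamma_{n-1}}{\gamma_n}\frac{Q_{n-1}(z)}{Q_n(z)}=\int\frac{\dd\nu^1_\cD(x)}{z-x}+o(1).
\end{equation}
\end{theorem}
\begin{proof}
It suffices to treat an arbitrary sequence of polynomials \(v\). Fix \(\eta>0\). There is a real polynomial \(s\), non-vanishing on \(\Delta\) and of sign \((-1)^{g+1-i}\) on \([a_i,b_i]\), such that \(\chi:=2\pi|ws|\mu'\) satisfies
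\[
\int\big(|\chi-1|+|\log\chi|\big)\frac{\dd x}{|w|}+\int|s|\dd\mu_s<\eta .
\]
To find it, truncate \(1/(2\pi|w|\mu')\) from above and below, make it small on a null set carrying \(\mu_s\), and apply the theorems of Lusin and Weierstrass. Let hats mark the objects attached to \(\hat\rho:=\rho/\chi=1/(2\pi|ws|v)\). By \eqref{jip}, the distance between \(\hat\cD\) and \(\cD\) is \(O(\eta)\). So \(\hat\kappa/\kappa=1+O(\eta)\) by \eqref{Psi}, uniformly in \(n\).

We have \(\hat\Psi_+\hat\Psi_-=\hat msv\) on \(\Delta\). Therefore
\[
T_0:=\hat\Psi+sv\hat\Psi^*=\hat\Psi\big(1+\hat msv/\hat\Psi^2\big)
\]
has the trace \(\hat\Upsilon\) on both sides of \(\Delta\). It is bounded near \(\Delta\), so it is a polynomial, of degree at most \(n+g+2+\deg s\). By Proposition~\ref{prop:Psi} and Rouch\'e's theorem, exactly \(n\) of its zeroes lie in \(\D\) for large \(n\), while the others, say \(z_i\), tend to infinity. Then \(T:=T_0/\prod(1-z/z_i)\) has degree \(n\) and equals \((1+o(1))T_0\) on \(\overline\D\). The maximum principle for \(T/\hat\Psi-1\) outside \(\D\) shows that the leading coefficient of \(T\) is \((1+o(1))\hat\kappa\). Further, \(T_0^2\le4\hat msv\) on \(\Delta\), so \eqref{osc} and \eqref{Ups} give
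\[
\int T_0^2\frac{\dd\mu}v=\int\chi\hat\Upsilon^2\hat\rho\,\dd x+\int T_0^2\frac{\dd\mu_s}v\le1+O(\eta)+o(1).
\]
Since \(\eta\) is arbitrary, the extremal property of \(Q_n\) yields \(\liminf\gamma_n/\kappa\ge1\).

Letting \(z\to\infty\) in \eqref{cauchy} gives \(\int Q_n\Upsilon\rho\,\dd x=\gamma_n/\kappa\). Consequently,
\[
\int(Q_n-\Upsilon)^2\rho\,\dd x\le1-2\gamma_n/\kappa+1+o(1)\le o(1).
\]
In particular, \(\int Q_n^2\dd\mu_s/v\to0\). The second formula in \eqref{W1} now follows from \eqref{osc}. Likewise, \eqref{cauchy} gives \(G_\cD Q_n/\Psi=G_\cD+o(1)\), which is the first formula (at infinity, use the maximum principle).

For \eqref{W2}, let the subscript \(\circ\) mark the objects attached to \(\rho\) and \(n-1\). The functions \(X:=\Psi^*\Psi_\circ\) and \(X_\circ:=\Psi^*_\circ\Psi\) are bounded near \(\Delta\), satisfy \(XX_\circ=mm_\circ\), and have traces \(X_\pm=X_{\circ\mp}\). Hence \(X+X_\circ\) is a polynomial and \((X_\circ-X)/w\) is entire, equal to \(\kappa/\kappa_\circ\) by its behavior at infinity. With the polynomial \(\Pi:=(\kappa_\circ/\kappa)(X+X_\circ)\) we get
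\[
2\frac{\kappa_\circ}\kappa\frac{\Psi_\circ}\Psi=\frac{\Pi-w}m .
\]
If \(x_j\) is interior to its gap, then \(X_\circ(x_j)=0\) when \(\epsilon_j=1\), and \(X(x_j)=0\) when \(\epsilon_j=-1\). If \(x_j\) is an endpoint, then \(m\) divides \(\Pi^2-w^2\), so \(\Pi(x_j)=0\). In all cases \(\Pi(x_j)=-\epsilon_jw(x_j)\). As \((\Pi-w)/m\) vanishes at infinity, partial fractions and \eqref{nu} identify it with the Cauchy transform of \(\nu^1_\cD\). It remains to apply \eqref{W1} in degrees \(n\) and \(n-1\).
\end{proof}

\section{Critical Points of Markov Functions on Several Intervals}

\subsection{Auxiliary Polynomials}
Put \(\tilde w(z):=z^{g+1}w(1/z)\), so that \(\check G_\cD=\tilde m/\tilde w\). Adapting \cite[Section~4.1]{Y22}, consider the space \(\mathcal S\) of real polynomials \(\ell\) with
\[
z^{2g}\ell(1/z)=\ell(z),\qquad\oint_\T\frac{\ell\,\dd z}{w\tilde w}=0 .
\]
If \(\ell\in\mathcal S\) vanishes at the points \(x_j\) of a divisor, then \(\ell=c\,m\tilde m\). The integral above is then \(2\pi\ic c\|G_\cD\|^2\), so \(\ell=0\). Thus \(\dim\mathcal S=g\), and there is a unique basis \(\ell_1,\dots,\ell_g\) with \(\int_{b_j}^{a_{j+1}}\ell_k\,\dd x/(w\tilde w)=\delta_{jk}\). Moreover,
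\begin{equation}
\label{det0}
\det[\ell_k(x_j)]\ne0\quad\text{for every }\cD\in\fT .
\end{equation}

The measure \(\dd\tau_k:=\ic\ell_k\,\dd x/(\pi w_+\tilde w)\) on \(\Delta\) is real and has total mass zero. By symmetry,
\begin{equation}
\label{split}
\frac{\ell_k(z)}{(w\tilde w)(z)}=\int\frac{\dd\tau_k(x)}{z-x}-V_k'(z),\qquad V_k(z):=\int\log(1-xz)\dd\tau_k(x).
\end{equation}
Hence, for a suitable constant \(\omega_k\), the function
\[
H_k(z):=\omega_k+\int\log\Big|\frac{1-xz}{z-x}\Big|\dd\tau_k(x)
\]
equals \(1_{\Delta_k}\) on \(\Delta\), and \(H_k'=-\ell_k/(w\tilde w)\) in the gaps. Integrating \(H_k\) against the equilibrium distribution of the condenser \((\Delta,\T)\) shows that \(\omega_k\) is the equilibrium mass of \(\Delta_k\).

\subsection{Condenser Abel Map}
Define \(\Phi:\fT\to\R^g/\Z^g\) and \(\vec\theta_n\in\R^g/\Z^g\) by
\begin{align}
\label{Phi}
\Phi_k(\cD)&:=\frac12\sum_{j=1}^g\big(\epsilon_jH_k(x_j)+V_k(x_j)\big),\\
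\label{theta}
\vec\theta_n&:=\Big(n-\frac g2\Big)\vec\omega+\frac12\int\log(\mu'|w|)\dd\vec\tau .
\end{align}
The map \(\Phi\) is smooth and depends on \(\Delta\) only. For \(z\in\overline\D\), set
\begin{gather*}
(\cL\phi)(z):=(\cP\phi)(1/z),\qquad U(z):=\cG(1/z,\infty)+\log|z|,\\
\cN(\cD)(z):=\sum_j\big(\epsilon_j\cG(1/z,x_j)-\log|1-x_jz|\big).
\end{gather*}
These functions are harmonic on \(\overline\D\). The next proposition is the flux computation.

\begin{proposition}
\label{prop:flux}
For \(\phi\in L^1(\dd x/|w|)\) and \(\cD\in\fT\),
\[
\int\phi\,\dd\vec\lambda=\int(\phi-\cL\phi)\dd\vec\tau,\qquad\int U\dd\vec\tau=\vec u(\infty)-\vec\omega,\qquad\frac12\int\cN(\cD)\dd\vec\tau=\cA(\cD)-\Phi(\cD).
\]
In particular, \(\Phi\) is homotopic to \(\cA\) and has degree one.
\end{proposition}
\begin{proof}
By \eqref{Plog}, for \(x\in\Delta\) the harmonic extension of \(\log|(1-xy)/(y-x)|\) from \(y\in\Delta\) is obtained by adding \(\cG(y,1/x)\). Integrating against \(\tau_k\) gives
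\[
\int\Big(\cG(y,1/x)+\log\Big|\frac{1-xy}{y-x}\Big|\Big)\dd\tau_k(x)=u_k(y)-\omega_k .
\]
At \(y=\infty\) this is the second identity. For \(y\in\D\) it reads \(\int\cG(1/x,y)\dd\tau_k(x)=u_k(y)-H_k(y)\), which yields the third. Now let \(\phi=\log|\cdot-y|\) with \(y\in\D\setminus\Delta\). Then \((\cL\phi)(x)=\log|1-xy|+\cG(1/x,y)-U(x)\), so both sides of the first identity equal \(u_k(\infty)-u_k(y)\). Such functions and the constants span a dense subspace of \(C(\Delta)\). Both sides are integrals against measures with densities \(O(1/|w|)\), so the identity extends to all \(\phi\).
\end{proof}

\subsection{Limiting Hessian}
Introduce the \(g\times g\) matrices and the integer
\[
\mathsf J_t(\cD):=\big[\ell_k(x_j)-t\epsilon_j(w\tilde wV_k')(x_j)\big]_{j,k=1}^g,\qquad\iota(\cD):=\sum_{0<t<1}\dim\ker\mathsf J_t(\cD).
\]
Differentiating \eqref{Phi} shows that the Jacobian of \(\Phi\) is a smooth non-vanishing multiple of \(\det\mathsf J_1\). Let \(\Gamma^t_\cD\) be the Hankel operator of the measure \(\check G_\cD\nu^t_\cD\), see \eqref{nut}.

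\begin{proposition}
\label{prop:index}
The operator \(\Gamma^1_\cD\) has exactly \(\iota(\cD)\) eigenvalues exceeding \(1\), and it has the eigenvalue \(1\) if and only if \(\det\mathsf J_1(\cD)=0\).
\end{proposition}
\begin{proof}
We omit the subscript \(\cD\). We first show that
\begin{equation}
\label{kernels}
\dim\ker(1-\Gamma^t)=\dim\ker\mathsf J_t .
\end{equation}
Let \(h\) be real and holomorphic on \(\overline\D\), as every eigenfunction with a non-zero eigenvalue is. By \eqref{holo} and Liouville's theorem, \(\Gamma^th=h\) if and only if
\begin{equation}
\label{RH}
\check h+\frac{h\check G}G-t\sum_j\frac{\epsilon_j\nu\{x_j\}(h\check G)(x_j)}{z-x_j}\quad\text{extends holomorphically to }\D .
\end{equation}
Assume \eqref{RH}, and put
\[
\ell:=w\tilde w\,(G\check h+\check Gh)=m\tilde w\,(\check h+h\check G/G).
\]
This function is holomorphic on \(\overline\D\) and satisfies \(z^{2g}\ell(1/z)=\ell(z)\), so it is a polynomial. Both \(G\check h\) and \(\check Gh\) have zero integral over \(\T\), so \(\ell=\sum c_k\ell_k\in\mathcal S\). Comparison with \eqref{split} gives \(\check Gh=-\sum c_kV_k'\). Since \(\nu\{x_j\}=-w(x_j)/m'(x_j)\), the residues in \eqref{RH} give
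\[
\ell(x_j)=-t\epsilon_j(w\tilde w)(x_j)(h\check G)(x_j),
\]
which is \(\mathsf J_t\vec c=0\). Conversely, let \(\mathsf J_t\vec c=0\) and set \(h:=-\sum c_kV_k'/\check G\). Then \eqref{split} gives \(\check h+h\check G/G=\sum c_k\ell_k/(m\tilde w)\), and \eqref{RH} holds. The correspondence \(h\leftrightarrow\vec c\) is linear and bijective, which proves \eqref{kernels}.

By \eqref{leq1}, \eqref{det0}, and \eqref{kernels}, the operator \(A:=1-\Gamma^0\) is positive and invertible. We have \(1-\Gamma^t=A-tC\), where \(C\) is self-adjoint and of finite rank. The number of negative eigenvalues of \(A-C\) equals the number of eigenvalues of \(A^{-1/2}CA^{-1/2}\) that exceed \(1\). This number is \(\sum_{0<t<1}\dim\ker(A-tC)=\iota(\cD)\).
\end{proof}

\subsection{Main Theorem}
To a critical point \(r=p/q\) of order \(n\) attach the divisor \(\cD_r:=\cD(\mu'/\tilde q^2,n)\), see \eqref{jip}.

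\begin{theorem}
\label{thm:main}
Let \(\mu\) be a Szeg\H{o} measure on \(\Delta\). There are smooth maps \(\Phi_n:\fT\to\R^g/\Z^g\), converging to \(\Phi\) with all derivatives, with the following property. For every large \(n\), the map \(r\mapsto\cD_r\) is a bijection from the critical points of order \(n\) onto the solutions of
\[
\Phi_n(\cD)=\vec\theta_n .
\]
Moreover, let \(K\subset\fT\) be a compact set on which \(\det\mathsf J_1\ne0\). Then for large \(n\) every critical point with \(\cD_r\in K\) is non-degenerate and has index \(\iota(\cD_r)\).
\end{theorem}

For \(g=0\) the torus is a point, and we recover Theorem~\ref{thm:BSW}. The equation \(\Phi(\cD)=\vec\theta_n\) plays the role of the a priori condition on the divisors that is wished for after \cite[Theorem~4.1]{Y22}.

\begin{proof}
Let \(Y\) be the Banach space of real functions that are continuous on \(\overline\D\) and harmonic in \(\D\), taken modulo constants and normed by their oscillation. The restriction map \(Y\to C(\Delta)/\R\) is compact, and by Harnack's inequality it has norm less than \(1\). By the maximum principle, \(\cL\) is therefore a strict contraction of \(Y\). For \(\phi\in Y\), let \(q_\phi\) be the \(n\)-th monic orthogonal polynomial for \(e^\phi\mu\), and put
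\[
\cF_n(\phi):=-2\log|\tilde q_\phi|\in Y .
\]
By Proposition~\ref{prop:crit}, critical points of order \(n\) correspond bijectively to fixed points of \(\cF_n\).

\emph{Uniform smoothness.} Let \(Q_k\) be orthonormal for \(e^\phi\mu\), and let \(J\) be the leading \(n\times n\) block of their Jacobi matrix. The recurrence relation gives
\[
\big(Q_k(z)/Q_n(z)\big)_{k<n}=(\gamma_{n-1}/\gamma_n)(z-J)^{-1}e_{n-1}.
\]
The Euclidean norm of this vector is at most \(1/\operatorname{dist}(z,I)\). Now let \(\psi\in C(\Delta)\) be small and complex-valued. Consider the conditions that \(Q=Q_n+\sum_{k<n}c_kQ_k\) be orthogonal to all polynomials of lower degree with respect to \(e^{\phi+\psi}\mu\). They form a linear system whose matrix differs from the identity by at most \(\|e^\psi-1\|_\Delta\) in norm, and whose right-hand side obeys the same bound. So \(\vec c\) is holomorphic in \(\psi\), and \(|Q/Q_n-1|\le1/2\) outside \(\D\) when \(\|\psi\|_\Delta\) is below a constant depending only on \(I\). Thus
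\[
-\log(Q/Q_n)(1/z)-\log(Q/Q_n)(1/\bar z)
\]
is a bounded holomorphic extension of \(\psi\mapsto\cF_n(\phi+\psi)-\cF_n(\phi)\). By Cauchy's estimates, each derivative of \(\cF_n\) of positive order is bounded uniformly in \(n\) and \(\phi\), even when increments are measured in \(C(\Delta)\).

\emph{The model map.} Put \(L:=\log(\mu'|w|)\) and
\[
y_n:=\cL L-(2n-g)U,\qquad\phi_n^0:=(1-\cL)^{-1}y_n,\qquad\cD_n(\phi):=\cD(\mu'e^\phi,n).
\]
By Proposition~\ref{prop:flux}, \(\int\phi_n^0\,\dd\vec\lambda=\int y_n\dd\vec\tau\). Substituting this and the first two identities of that proposition into \eqref{jip}, we find
\begin{equation}
\label{Dn}
\cA\big(\cD_n(\phi_n^0+\psi)\big)=\vec\theta_n+\frac12\int\psi\,\dd\vec\lambda .
\end{equation}
Define \(E_n\) by
\begin{equation}
\label{En}
\cF_n(\phi)=\cL\phi+y_n+\cN(\cD_n(\phi))+E_n(\phi).
\end{equation}
Like those of \(\cF_n\), the derivatives of \(E_n\) are uniformly bounded. By \eqref{Psi}, the first three terms on the right of \eqref{En} add up, in \(Y\), to \(-2\log|z^n\Psi(1/z)|\) for the weight \(\rho=\mu'e^\phi\).

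Theorem~\ref{thm:W} with \(v=\tilde q^2\) now shows that \(E_n(\phi)\to0\) uniformly over the fixed points \(\phi\) of \(\cF_n\). By \eqref{En}, there is \(R\), independent of \(n\), such that for large \(n\) all fixed points lie within distance \(R\) of \(\phi^0_n\). We may assume that \(R\) exceeds \(1+\max_\fT\|(1-\cL)^{-1}\cN\|\).

For each \(n\) choose one fixed point \(\phi_n\); it exists by Brouwer's theorem applied to \(\Xi\). For fixed \(\psi\in Y\), Theorem~\ref{thm:W} applied to the Szeg\H{o} measure \(e^\psi\mu\) gives \(E_n(\phi_n+\psi)\to0\). The maps \(E_n\) are uniformly Lipschitz for the norm of \(C(\Delta)\), in which balls of \(Y\) are precompact. So the convergence is uniform on balls. Hence \(\psi\mapsto E_n(\phi_n^0+\psi)\) tends to zero uniformly on bounded sets. Its derivatives of every order are bounded, so by taking finite differences we see that they tend to zero as well.

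\emph{Reduction to the torus.} For large \(n\) and each \(\cD\in\fT\), the contraction principle gives exactly one solution \(\psi_n(\cD)\), \(\|\psi_n(\cD)\|\le R\), of
\[
\psi=(1-\cL)^{-1}\big(\cN(\cD)+E_n(\phi^0_n+\psi)\big).
\]
By the implicit function theorem, \(\psi_n\) is smooth and converges to \((1-\cL)^{-1}\cN\) with all derivatives. Set
\[
\Phi_n(\cD):=\cA(\cD)-\frac12\int\psi_n(\cD)\dd\vec\lambda .
\]
By Proposition~\ref{prop:flux}, \(\Phi_n\) converges with all derivatives to \(\cA-\frac12\int\cN\dd\vec\tau=\Phi\). According to \eqref{En}, \(\phi_n^0+\psi\) is a fixed point with divisor \(\cD\) if and only if \(\psi=\psi_n(\cD)\) and \(\cD_n(\phi_n^0+\psi)=\cD\). By \eqref{Dn}, the latter condition is \(\Phi_n(\cD)=\vec\theta_n\). This proves the first claim.

Finally, \eqref{betar}, \eqref{W1}, and \eqref{W2} show that \(\|\Gamma_{\beta_r}-\Gamma^1_{\cD_r}\|\to0\) uniformly over the critical points. For \(\cD\in K\) the spectrum of \(\Gamma^1_\cD\) stays away from \(1\). The second claim follows from Propositions~\ref{prop:hess} and~\ref{prop:index}.
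\end{proof}

\begin{corollary}
\label{cor:count}
Let \(N_n\) be the number of critical points of order \(n\).
\begin{enumerate}
\item If \(\vec\theta_n\) lies in a fixed compact set of regular values of \(\Phi\) and \(n\) is large, then \(N_n=\#\Phi^{-1}(\vec\theta_n)\). The indices of the critical points are the numbers \(\iota(\cD)\), \(\cD\in\Phi^{-1}(\vec\theta_n)\).
\item If \(\det\mathsf J_1\) has no zeroes on \(\fT\), then for every Szeg\H{o} measure on \(\Delta\) we have \(N_n=1\) for all large \(n\).
\item If \(\det\mathsf J_1\) changes sign, then there is a measure with a positive analytic density on \(\Delta\) for which \(N_n\ge3\) on a set of orders of positive lower density.
\item Let \(1,\omega_1,\dots,\omega_g\) be rationally independent. Then for every Szeg\H{o} measure the set \(\{n:N_n=N\}\) has a natural density, equal to the Haar measure of the set of points with exactly \(N\) preimages under \(\Phi\).
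\end{enumerate}
\end{corollary}
\begin{proof}
Claim (1) follows from the \(C^1\) convergence of \(\Phi_n\), since \(\iota\) is locally constant where \(\det\mathsf J_1\ne0\). In case (2), \(\Phi\) is a covering of degree one, so every value is regular and has one preimage.

In case (3), Sard's theorem gives a regular value having a preimage with negative Jacobian. As the degree is one, all values in a small closed ball around it are regular and have at least three preimages. The \(\tau_k\) are linearly independent, so for a suitable polynomial \(\phi\) the measure \(e^\phi\dd x\) has \(\vec\theta_0\) at the center of this ball. The sequence \(\vec\theta_0+n\vec\omega\) returns to the ball with positive lower density.

For (4), the regular values with \(N\) preimages form disjoint open sets whose measures sum to \(1\). By (1) and Weyl's equidistribution theorem, each measure is a lower bound for the corresponding lower density. This forces the densities to exist and equal these measures.
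\end{proof}

When \(\vec\theta_n\) approaches a critical value of \(\Phi\), the count depends on \(\Phi_n-\Phi\). For \(g\ge2\) we do not bound \(N_n\) along such orders. For \(g=1\) we do so next.

\section{Markov Functions on Two Intervals}
\label{sec:two}

\subsection{Number of Critical Points}
Let \(g=1\), and drop the subscript from \(H_1,V_1,\tau_1\). On the gap \((b_1,a_2)\) put
\[
\Lambda:=H+V,\qquad\Lambda'(y)=\int\Big(\frac1{x-y}-\frac{2x}{1-xy}\Big)\dd\tau(x),\qquad\delta:=\frac12\int_{b_1}^{a_2}\max\{\Lambda'(y),0\}\dd y .
\]

\begin{theorem}
\label{thm:two}
The set where \(\Lambda'>0\) is an interval \((y_1,y_2)\), possibly empty. For every Szeg\H{o} measure on \(\Delta\) and all large \(n\),
\[
|N_n-2\delta-1|\le2,
\]
and there are at least \(\lfloor\delta\rfloor\) local minima. If \(\Lambda'<0\) throughout the gap, then \(N_n=1\) for large \(n\).

If \(\delta>0\) and \(\theta_n\) stays away from \(\Lambda(y_1)/2\) and \(\Lambda(y_2)/2\) modulo \(1\), then for large \(n\) the critical points are exactly \(s_n+1\) local minima and \(s_n\) saddles of index one, where
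\[
s_n:=\#\Big((\theta_n+\Z)\cap\big(\Lambda(y_1)/2,\Lambda(y_2)/2\big)\Big).
\]
\end{theorem}
\begin{proof}
The function \(H\) attains its maximum over \(\overline\D\) on \([a_1,b_1]\) and its minimum on \([a_2,b_2]\). So \(\tau\) is positive on the first interval and negative on the second. Since \(x/(1-xy)\) increases with \(x\) and \(\tau\) has mass zero, \(V'>0\) in the gap. By \eqref{det0}, \(H'<0\) in the gap and \(H'\to-\infty\) at its ends.

Write \(\Lambda'(y)=\int(s-y)^{-1}\dd\varsigma(s)\), where \(\varsigma:=\tau-2\tau^*\) and \(\tau^*\) is the image of \(\tau\) under \(x\mapsto1/x\). Going around \(\overline\R\) from the gap to the right, we meet the four components of the support of \(\varsigma\), with signs \(-,+,-,+\). They are separated by the points \(1\), \(s_0\), \(-1\), where \(1/s_0\) is any non-zero point of the gap. Suppose that \(\Lambda'\) had three zeroes \(z_1,z_2,z_3\) in the gap, counting multiplicities. Having mass zero, \(\varsigma\) would annihilate
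\[
\frac{(s^2-1)(s-s_0)}{(s-z_1)(s-z_2)(s-z_3)} .
\]
This is impossible, because the product of this function and \(\varsigma\) has constant sign. So \(\Lambda'\) has at most two zeroes, which proves the first claim.

By \eqref{Phi}, \(\dd\Phi/\dd t\) is positive when \(\epsilon=-1\) and at the ends of the gap. When \(\epsilon=1\) it has the sign of \(-\Lambda'\). Thus a lift of \(\Phi\) decreases by \(\delta\) on one arc and increases by \(1+\delta\) on the complementary arc. Also, \(\iota=1\) if \(H'+t\epsilon V'\) vanishes for some \(t\in(0,1)\), that is, on the decreasing arc, and \(\iota=0\) elsewhere. Corollary~\ref{cor:count} now gives the exact count and the uniqueness statement.

A compact part of the increasing arc on which \(\Phi\) rises by more than \(\delta+1/2\) contains at least \(\lfloor\delta\rfloor\) solutions of \(\Phi_n=\theta_n\). All of them are local minima. Finally, by \(C^3\) convergence and Rolle's theorem, \(\Phi_n'\) has at most two zeroes. So \(\Phi_n\) has at most one decreasing arc, with a drop \(\delta_n\to\delta\), and \(2\delta_n-1<N_n<2\delta_n+3\). As \(N_n\) is an integer, the stated bound follows.
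\end{proof}

\subsection{Symmetric Measures}

\begin{theorem}
\label{thm:sym}
Let \(\Delta=[-b,-a]\cup[a,b]\) with \(1/\sqrt2\le a<b<1\). For every even Szeg\H{o} measure on \(\Delta\), the best approximant of order \(n\) fails to be unique for all large odd \(n\). Furthermore, if \(b=(1+a)/2\), then \(\delta\to\infty\) as \(a\to1\).
\end{theorem}

The first claim applies, for example, to
\[
f(z)=\log\frac{(z-a)(z+b)}{(z-b)(z+a)},
\]
whose density is constant. So non-uniqueness in infinitely many degrees does not need the irregular measures of \cite{BSW99}. The second claim and Theorem~\ref{thm:two} show that two intervals suffice for arbitrarily many local minima in all large degrees.

\begin{proof}
The measures \(\tau\) and \(\lambda_1\) are odd, and \(u_1(0)=u_1(\infty)=\omega_1=1/2\). Hence
\[
\Lambda'(0)=2\int_a^b(2x-1/x)\,\dd|\tau|(x)>0 .
\]
If the best approximant \(r\) is unique, then it is odd, like \(f\), and \(\tilde q^2\) is even. For odd \(n\), \eqref{jip} then gives \(\cA(\cD_r)=1/4\), that is, \(\cD_r=(0,+1)\). At this divisor \(\det\mathsf J_1\ne0\) and \(\iota=1\). By Theorem~\ref{thm:main}, \(r\) is a saddle when \(n\) is large, a contradiction.

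For the second claim, note that \(H=0\) on \([a,b]\). So the Green potential in \(\D\) of the restriction of \(|\tau|\) to \([a,b]\) is at least \(1/2\) there. Integrating against the Green equilibrium distribution of \([a,b]\) gives \(|\tau|([a,b])\ge C/2\), where \(C\) is the Green capacity of \([a,b]\). Therefore
\[
2\delta\ge\Lambda(a)-\Lambda(-a)=2\int_a^b\log\frac{1+ax}{1-ax}\dd|\tau|(x)-1\ge C\log\frac{1+a^2}{1-a^2}-1 .
\]
The capacity \(C\) is an increasing function of \((b-a)/(1-ab)=1/(2+a)\ge1/3\), so it stays away from zero.
\end{proof}

\end{document}
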